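\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Finite-gap approximation]{Energy-dependent potentials, BKM systems,\\
and periodic finite-gap approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Bolsinov, Konyaev and Matveev associate a multicomponent integrable hierarchy
to a number $n$ and a polynomial $m$ of degree at most $n$, and ask whether its
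finite-gap solutions are dense. We answer this question for the phase space of
smooth periodic initial data. If the roots of $m$ are real, of any
multiplicities, and the period is non-resonant, then the $C^\infty$-closure of
the periodic finite-gap data is cut out by one sign condition for each root.
In particular, the Marchenko--Ostrovskii approximation theorem holds for the
coupled KdV hierarchy with any number of components.

For non-real roots, approximation is possible when the argument of a certain
function varies by less than $2\pi$. The constant $2\pi$ is sharp, so density
fails in general. The proof uses no asymptotics of eigenvalues. It rests on one
conservation law, a Liouville theorem, and Schauder's fixed point theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Basic notions}\label{s0}

This section fixes the vocabulary. The results and their history are
discussed in Section~\ref{s1}.

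Fix an integer $n\ge1$ and a non-zero real polynomial
$m(\mu)=m_n\mu^n+\dots+m_0$. We allow $m_n=0$. A prime denotes the derivative
in $x$.

\begin{definition}
A {\em curve} is a polynomial
\[
\rho(\mu,x)=\mu^n+\rho_1(x)\mu^{n-1}+\dots+\rho_n(x)
\]
whose coefficients are smooth real functions on an interval or on $\R$.
Periodicity and convergence of curves refer to these coefficients. The
{\em potential} of a curve is $Q=\rho/m$, and its {\em pencil} is the family of
skew-symmetric operators
\[
\cL_\mu=\partial^3+2Q(\mu,x)\,\partial+Q'(\mu,x),\qquad \partial=d/dx .
\]
\end{definition}

The solutions of $\cL_\mu y=0$ are the linear combinations of products of two
solutions of the energy-dependent Schr\"odinger equation
\begin{equation}\label{schr}
\psi''+\tfrac12Q(\mu,x)\,\psi=0 .
\end{equation}

\begin{definition}\label{deffg}
A curve $\rho$ is {\em finite-gap} if there are monic real polynomials
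$w(\mu,x)$ and $c(\mu)$ in $\mu$, of degrees $N$ and $2N+n$, such that
\begin{equation}\label{base}
m\,\bigl(ww''-\tfrac12w'^2\bigr)+\rho\,w^2=c ,
\end{equation}
and $w(z,x)\ne0$ for every $x$ and every root $z$ of $m$. Here $w$ is smooth in
$x$, and $c$ does not depend on $x$. For a {\em $T$-periodic finite-gap curve}
we require both $\rho$ and $w$ to have period $T$.
\end{definition}

\begin{remark}
The {\em BKM systems} of \cite{BKM1}, in the form considered in
\cite{BKM2,BKM3}, are commuting evolution equations for a function $u(x)$ with
values in an $n$-dimensional manifold which carries a differentially
non-degenerate Nijenhuis operator $L$. The coefficients of $\rho=\det(\mu-L)$
serve as coordinates on this manifold, so the initial data are curves in the
above sense. Equation \eqref{schr} is the spectral problem of these systems
\cite{KM}.

Identity \eqref{base} is the equation from which \cite{BKM2} derives the
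{\em finite-dimensional reduction}. It expresses $\rho$ rationally through $w$,
and makes $x\mapsto w$ a trajectory of an integrable system with $N$ degrees of
freedom. Thus finite-gap curves are the initial data of the solutions which come
from the reduction. Our proofs use only Definition~\ref{deffg}.
\end{remark}

\begin{example}
For constant $m$ one gets the coupled KdV hierarchy of \cite{AF}. This is KdV
for $n=1$ and the Kaup--Boussinesq hierarchy for $n=2$. Non-constant $m$ give
the Camassa--Holm and Harry Dym equations and their multicomponent versions
\cite{BKM1}.
\end{example}

\begin{definition}
A periodic curve is {\em sectorial} if, for every root $z\in\C$ of $m$, the
values of the function $x\mapsto\rho(z,x)$ avoid some closed ray issuing
from $0$.
\end{definition}

For a real root this says only that $\rho(z,x)\neq0$. For a non-real root it
says in addition that $\arg\rho(z,x)$ varies by less than $2\pi$.

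\begin{definition}
A number $T>0$ is {\em non-resonant} if $m_n(2\pi l/T)^2\ne2$ for all integers
$l$. Equivalently, every $T$-periodic solution of $m_ny'''+2y'=0$ is constant.
\end{definition}

If $m_n\le0$, in particular if $\deg m<n$, then every $T$ is non-resonant.

\section{Introduction}\label{s1}

Finite-gap potentials entered the theory of the periodic KdV equation in the
works of Novikov \cite{Nov} and Lax \cite{Lax}. They say something about general
solutions because they are dense, which was proved by Marchenko and Ostrovskii
\cite{MO}; see also \cite{CK,KP}. Similar theorems are known for other
individual systems, for example for closed curves in space forms \cite{KK}. The
periodic spectral theory of the Camassa--Holm equation is developed in
\cite{CM}.

\smallskip
{\bf The density problem}. Bolsinov, Konyaev and Matveev constructed finite-gap
solutions for all BKM systems \cite{BKM2}. In their list of problems
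\cite[Section~1]{BKM3} they ask whether these are dense among all solutions.
The closest result known to us is that of Quaschner and Steneker \cite{QS}. For
some classes of BKM systems they match jets of initial data at one point by
finite-gap data.

A BKM system is a dynamical system on the space of curves, and we study density
in this space, with the period prescribed.

\begin{theorem}\label{main}
Let $T$ be non-resonant. Every sectorial $T$-periodic curve is a
$C^\infty$-limit of $T$-periodic finite-gap curves.
\end{theorem}

\begin{corollary}\label{closure}
Suppose that all the roots of $m$ are real.
\begin{enumerate}
\item Let $T$ be non-resonant. A $T$-periodic curve $\rho$ is a
$C^\infty$-limit of $T$-periodic finite-gap curves if and only if, for every
root $z$ of $m$, the function $\rho(z,\cdot)$ is either non-negative or
non-positive.
\item A curve on $\R$ is a limit of finite-gap curves in $C^\infty(\R)$ if and
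only if it satisfies the same sign conditions. The approximating curves may be
taken periodic.
\end{enumerate}
\end{corollary}

For constant $m$ there are no conditions at all. So for the coupled KdV
hierarchy with any number of components, finite-gap curves are dense among the
curves of any given period.

\smallskip
{\bf Sharpness}. For non-real roots the answer to the density question is
negative, even for curves with $\rho(z,x)\ne0$.

\begin{theorem}\label{sharp}
Let $n=2$ and $m=-(\mu^2+1)$. For all $T,\eta>0$ there is a $T$-periodic curve
such that $\rho(i,x)\neq0$, the argument of $\rho(i,x)$ varies by less than
$2\pi+\eta$, and $\rho|_{[0,T]}$ is not a uniform limit of finite-gap curves.
\end{theorem}

Non-resonance cannot be dropped either. Differentiating \eqref{base} gives
$m_nw_1'''+2w_1'+\rho_1'=0$, where $w_1$ is the coefficient of $\mu^{N-1}$ in
$w$. For resonant $T$ this forces a Fourier coefficient of $\rho_1$ to vanish.

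\smallskip
{\bf The method}. The customary way to prove density is to locate the large
periodic eigenvalues, to show that the gaps behave like Fourier coefficients of
the potential, and to close the distant gaps. For \eqref{schr} this is awkward.
The problem is not self-adjoint, the eigenvalues accumulate at several points
and from several directions, and the phases of the eigenfunctions depend on the
unknown functions.

We argue by contradiction instead. The periodic solutions of $\cL_\mu y=0$,
studied for KdV by Gelfand and Zakharevich \cite{GZ}, generate the isospectral
vector fields. If a ball in a Sobolev space contains no finite-gap curve, then
non-trivial finite combinations of these fields vanish nowhere on the ball, and
can be normalized. We choose combinations which, after normalization, tend
weakly to zero. By Schauder's theorem each of them points radially outward at
some point of the boundary sphere. The two properties are incompatible, because
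all the fields obey one conservation law. The proof of weak convergence is a
Phragm\'en--Lindel\"of argument, of the kind used for uniqueness theorems of
Borg's type \cite{Borg,Lev}.

\smallskip
{\bf Conclusions}. Section~\ref{s2} gives a criterion for a curve to be
finite-gap. Section~\ref{s3} establishes the conservation law, and
Section~\ref{s4} the Liouville theorem. Theorem~\ref{main} and
Corollary~\ref{closure} are proved in Section~\ref{s5}, and Theorem~\ref{sharp}
in Section~\ref{s6}.

Two things are not done here. First, we approximate initial data. Convergence of
the solutions at later times follows wherever the Cauchy problem is well posed,
and we do not study well-posedness. Second, when $m$ has non-real roots we do
not decide which non-sectorial curves are limits of finite-gap ones.

\section{The kernel of the pencil}\label{s2}

In Sections~\ref{s2}--\ref{s5} we fix a non-resonant $T$ and an integer
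$s\ge4$. Let $H^a$ be the Sobolev space of order $a$ on $\R/T\mathbb Z$, and let
$(f,y)=\int_0^Tfy\,dx$ be the bilinear pairing. In these sections we allow
curves with coefficients in $H^s\subset C^{s-1}$, and ``periodic'' means
$T$-periodic.

Let $Z$ consist of the complex roots of $m$ and the point $\infty$, and put
$\Omega=\C\smallsetminus Z$. For finite $z\in Z$ let $d_z$ be its multiplicity,
and let $t=\mu-z$. For $z=\infty$ put $d_\infty=n-\deg m$ and $t=1/\mu$. Then
$Q=O(t^{-d_z})$ near $z$, and $\sum d_z=n$.

\begin{lemma}\label{fred}
For $\mu\in\Omega$ the operator $\cL_\mu\colon H^{3-s}\to H^{-s}$ is the sum of
$\partial^3$ and a compact operator. It is holomorphic in $\mu$, and
norm-continuous in $(\mu,\rho)$ for the $H^{s-1}$-topology on curves. Its kernel
consists of classical solutions. Moreover, $(\cL_\mu f,y)=-(f,\cL_\mu y)$ for
$f\in H^{3-s}$ and $y\in H^s$.
\end{lemma}

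\begin{proof}
Multiplication $H^b\times H^a\to H^a$ is continuous for $b\ge1$ and $|a|\le b$.
So $2Q\partial+Q'$ maps $H^{3-s}$ to $H^{2-s}$ and depends continuously on
$Q\in H^{s-1}$. This gives the first two statements. If $\cL_\mu f=0$ and
$f\in H^a$ with $3-s\le a\le s$, then $f'''\in H^{a-1}$; iterate. The last
identity holds for smooth $f$, hence for all $f$.
\end{proof}

\begin{definition}
Let $g(\mu,x)$ be the value at $x+T$ of the solution of \eqref{schr} with
$\psi(x)=0$, $\psi'(x)=1$.
\end{definition}

\begin{lemma}\label{kernel}
The function $g$ is periodic in $x$, holomorphic in $\mu\in\Omega$, and satisfies
$\cL_\mu g=0$. It vanishes identically in $x$ exactly when the monodromy of
\eqref{schr} is scalar. Otherwise it spans the space of periodic solutions of
$\cL_\mu y=0$.
\end{lemma}

\begin{proof}
If $\psi_1,\psi_2$ are solutions with Wronskian $1$, then
$g=\psi_1(x)\psi_2(x+T)-\psi_2(x)\psi_1(x+T)$, so $\cL_\mu g=0$. The equality
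$g(\mu,x)=0$ means that the line of solutions vanishing at $x$ is preserved by
the monodromy. This line moves with $x$, which gives the second statement.
Finally, a non-scalar element of $\mathrm{SL}_2$ has a one-dimensional space of
fixed vectors in $\operatorname{Sym}^2\C^2$.
\end{proof}

By a {\em rational family} we mean a finite sum $r(\mu,x)=\sum a_j(\mu)y_j(x)$,
where the $a_j$ are real rational functions and the $y_j$ are real periodic
$C^3$-functions.

\begin{proposition}\label{crit}
Suppose that $\rho$ is sectorial, and that $\cL_\mu r=0$ for a non-zero rational
family $r$. Then $\rho$ is a smooth periodic finite-gap curve.
\end{proposition}

\begin{proof}
Multiply $r$ by a real rational function of $\mu$ to obtain a polynomial $w$ in
$\mu$ such that $w(\mu,\cdot)\not\equiv0$ for every $\mu\in\C$. Let $N$ be its
degree. We have
\[
mw'''+2\rho w'+\rho'w=0 .
\]
The coefficient of $\mu^{N+n}$ shows that the leading coefficient $w_0$ of $w$
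satisfies $m_nw_0'''+2w_0'=0$. It is therefore constant, and we make it equal
to~$1$.

Define $c$ by \eqref{base}. It is monic of degree $2N+n$, and
$c'=w\,m\cL_\mu w=0$. At a root $z$ of $m$ we have $\rho(z,x)w(z,x)^2=c(z)$.
Since $\rho(z,x)\ne0$ and $w(z,\cdot)\not\equiv0$, we get $c(z)\neq0$. Hence
$w(z,x)\ne0$ for all $x$.

It remains to check smoothness. By \eqref{base}, $\rho\equiv c/w^2$ modulo $m$,
and $\rho=c/w^2+O(\mu^{\deg m-1})$ at infinity. These two conditions determine
$\rho$, so $\rho$ is as smooth as $w$. On the other hand, the equation
$\cL_\mu w=0$ shows that $w$ has two more derivatives than $\rho$. Thus both are
smooth.
\end{proof}

\section{A conservation law}\label{s3}

We introduce a coordinate on the space of curves in which the conservation law
is linear. Consider the real algebra
\[
A=\R[\mu]/(m)\ \oplus\ \R[\mu^{-1}]/(\mu^{-d_\infty-1})
\]
of dimension $n+1$. Its elements are collections of jets at the points of $Z$,
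and have values at these points. Let $A_0$ be the ideal of elements with value
$0$ at $\infty$. The mapping $\rho\mapsto\bar\rho=(\rho,\mu^{-n}\rho)$ is an
affine bijection from the monic polynomials of degree $n$ onto $1+A_0$. Indeed,
two polynomials with the same image differ by a multiple of $m$ of degree less
than $\deg m$.

Let $\rho$ be sectorial. Choose $\varepsilon\in A$ equal to the sign of
$\rho(z,\cdot)$ near each real root $z$, and to $1$ near the other points of $Z$.
Since $\rho(z,\cdot)$ avoids a ray, there is a periodic function $h$ with values
in $1+A_0$ such that
\begin{equation}\label{coord}
\bar\rho=\varepsilon\,h^{-2}.
\end{equation}
With $\varepsilon$ fixed, \eqref{coord} defines a sectorial curve for every
function uniformly close to $h$. This curve depends continuously on $h$ in each
$H^a$, $a\geq1$. Write $h_z(x)$ for the value of $h(x)$ at $z\in Z$. Thus
$h_\infty=1$, and $h_z^{-2}=\pm\rho(z,\cdot)$ for finite $z$.

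Let $\mathcal P$ be the space of real polynomials in $\mu$ of degree less than
$n$. For $a\in A_0$ and $E\in\mathcal P$ the sum
$\sum_{z\in Z}\Res_z(aE/m)\,d\mu$ is a well-defined real number, because
$E/m=O(\mu^{d_\infty-1})$ at infinity. This pairing is perfect. Indeed, if $E$ is
orthogonal to $A_0$, then the residues at finite points show that $E/m$ is a
polynomial, and the residue at infinity shows that it is zero. Consequently
\[
\langle a,E\rangle=\sum_{z\in Z}\Res_z\frac{(a,E)}{m}\,d\mu
\]
identifies $H^{-s}\otimes\mathcal P$ with the dual of the real Hilbert space
$\mathcal H=H^s\otimes A_0$.

\begin{definition}
A rational family $r$ is a {\em generator} at $\rho$ if it has no poles in $Z$,
vanishes at $\mu=\infty$, and
\[
E=m\,\cL_\mu r
\]
is a polynomial in $\mu$. Then $\deg E<n$, so $E$ is a tangent vector to the
space of curves. We call it the {\em field} of $r$.
\end{definition}

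For example, $g(\lambda,x)/(\mu-\lambda)$ is a generator for real
$\lambda\in\Omega$.

\begin{proposition}\label{cons}
If $E$ is the field of a generator at $\rho$, then $\langle h-1,E\rangle=0$.
\end{proposition}

\begin{proof}
Near a finite $z\in Z$, represent the jet $h$ by the appropriate branch
$\tilde h$ of $(\varepsilon/\rho)^{1/2}$. Near $\infty$, represent it by
$\tilde h=(\mu^{-n}\rho)^{-1/2}$. In both cases $2Q\tilde h'+Q'\tilde h=0$, so
\[
(\tilde h,E/m)=(\tilde h,\cL_\mu r)=-(\tilde h''',r).
\]
The right side is holomorphic at finite points of $Z$, and is $O(\mu^{-2})$ at
infinity. So all its residues in $Z$ vanish. The function $(1,E/m)$ is rational
with poles only in $Z$, so its residues in $Z$ add up to zero. Subtracting gives
the claim.
\end{proof}

\section{A Liouville theorem}\label{s4}

In this section $\rho$ is a fixed sectorial curve of class $H^s$.

\begin{definition}
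A smooth real periodic function $\varphi$ is a {\em gauge} for $\rho$ if
$(h_z,\varphi)\ne0$ for all $z\in Z$. Given a gauge, put
$\tau(\mu)=(g(\mu,\cdot),\varphi)$.
\end{definition}

The functions $h_z$ do not vanish, so a sufficiently narrow bump function is a
gauge. If $\tau(\mu)\neq0$, then by Lemmas~\ref{fred} and~\ref{kernel} the
operator
\begin{equation}\label{aug}
H^{3-s}\to H^{-s}\oplus\C,\qquad f\mapsto\bigl(\cL_\mu f,(f,\varphi)\bigr)
\end{equation}
is injective with closed image. Thus it is bounded below.

\begin{theorem}\label{liou}
Let $\varphi$ be a gauge. Then $\tau\not\equiv0$. Moreover, let
$E\in H^{-s}\otimes\mathcal P$, and suppose that a holomorphic mapping
$f\colon\Omega\to H^{3-s}$ satisfies
\begin{equation}\label{feq}
\cL_\mu f(\mu)=E(\mu)/m(\mu),\qquad (f(\mu),\varphi)=0 .
\end{equation}
Then $E=0$.
\end{theorem}

Say that a function $F$, holomorphic for small $t\ne0$, has {\em order at most}
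$\beta$ if for each $\beta'>\beta$ we have $|F(t)|\le\exp|t|^{-\beta'}$ near $0$.
We use two classical facts \cite{Levin}.
\begin{itemize}
\item[(a)] If a quotient of two such functions is holomorphic for small $t\ne0$,
then it has order at most $\beta$.
\item[(b)] If such a function is bounded on the sides of a sector of opening
less than $\pi/\beta$, then it is bounded in the sector near $0$.
\end{itemize}
Fact (b) is the Phragm\'en--Lindel\"of principle. Fact (a) is usually stated for
entire functions. To reduce to that case, write $F=t^ju(t)F_1(1/t)$ with $F_1$
entire and $u$ holomorphic and non-zero at $0$. This is done by dividing by a
Weierstrass product and splitting the Laurent series of the logarithm.

\begin{lemma}\label{rays}
Let $z\in Z$ and $d=d_z\ge1$. There are a number $b$ and finitely many rays
issuing from $t=0$, which cut the $t$-plane into sectors of opening less than
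$2\pi/d$, with the following property. For small $t$ on these rays
$\tau(\mu)\ne0$, and for every $\chi\in H^{s-3}$ there are $y\in H^s$ and
$\alpha\in\C$ such that
\[
\cL_\mu y=\chi-\alpha\varphi,\qquad
\|y\|_{H^s}\le|t|^{-b}\|\chi\|_{H^{s-3}} .
\]
\end{lemma}

\begin{proof}
Put $V=-Q/2=t^{-d}(V_0(x)+O(t))$. The function $V_0$ is a non-zero multiple of
$h_z^{-2}$, so its values form a compact set which avoids a ray. Consider the
directions $\theta$ such that $e^{-id\theta}V_0(x)\notin(-\infty,0]$ for all
$x$. They form a non-empty open set which is invariant under the shift by
$2\pi/d$. So we can choose finitely many of them with gaps less than $2\pi/d$.

Let $t\to0$ along one of these rays, and put $\Lambda=|t|^{-d/2}$. The principal
square root $\kappa=\sqrt V$ is periodic, and
\[
\operatorname{Re}\kappa\ge C^{-1}\Lambda,\qquad |\kappa|+|\kappa'|\le C\Lambda .
\]
Hence $\partial\pm2\kappa$ have inverses of norm $O(\Lambda^{-1})$ on continuous
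periodic functions. The mapping
$u\mapsto-(\partial+2\kappa)^{-1}(\kappa'+u^2)$ is then a contraction of a ball
whose radius does not depend on $t$. Its fixed point gives a periodic solution
$p=\kappa+O(1)$ of the Riccati equation $p'+p^2=V$. In the same way we get a
periodic solution $\tilde p=-\kappa+O(1)$. Put $\gamma=(p-\tilde p)^{-1}$. Direct
computation gives
\[
\cL_\mu=(\partial+2p)\,\partial\,(\partial-2p),\qquad \gamma'-2p\gamma=-1 .
\]
In particular, $\cL_\mu\gamma=0$.

The solution $\exp\int p$ of \eqref{schr} has a multiplier of modulus greater
than~$1$. So the monodromy is not scalar, and $g$ is a non-zero multiple of
$\gamma$. Further, $\gamma=(1+o(1))/(2\kappa)$ is proportional to $h_z+o(1)$.
Since $\varphi$ is a gauge, $|(\gamma,\varphi)|\ge C^{-1}\max|\gamma|$. This
shows that $\tau(\mu)\ne0$.

Put $\alpha=(\gamma,\chi)/(\gamma,\varphi)$ and
$y_1=(\partial+2p)^{-1}(\chi-\alpha\varphi)$. Then
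\[
(1,y_1)=(2p\gamma-\gamma',y_1)=(\gamma,\chi-\alpha\varphi)=0 .
\]
Thus $y_2=\int_0^xy_1$ is periodic, and $y=(\partial-2p)^{-1}y_2$ solves
$\cL_\mu y=\chi-\alpha\varphi$. The number $\alpha$ and the functions
$y_1,y_2,y$ are $O(\max|\chi|)$. The identities $y'=2py+y_2$ and
$y''=2p'y+2py'+y_1$ bound $y'$ and $y''$ with the loss of a power of $\Lambda$.
The remaining derivatives are bounded in the same way by differentiating
$y'''=\chi-\alpha\varphi-2Qy'-Q'y$ up to $s-3$ times.
\end{proof}

Some $d_z$ is positive, so Lemma~\ref{rays} already shows that
$\tau\not\equiv0$.

\begin{lemma}\label{order}
Let $f$ satisfy \eqref{feq}, let $d=d_z\ge1$, and let $\chi\in H^{s-3}$. Then
$(f(\mu),\chi)$ has order at most $d/2$ at $z$.
\end{lemma}

\begin{proof}
In the variables $(y,y'/\Lambda,y''/\Lambda^2)$ the equation $\cL_\mu y=0$ is a
first order system whose matrix is $O(\Lambda)$. So its fundamental matrix on
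$[0,T]$ is $O(e^{C\Lambda})$. The same holds for \eqref{schr}, and hence for $g$
and $\tau$.

The function $\chi_\mu=\tau\chi-(g,\chi)\varphi$ is orthogonal to $g$. If
$\tau(\mu)\neq0$, then $\cL_\mu y=\chi_\mu$ has a periodic solution by the
Fredholm alternative. The periodicity condition on the Cauchy data $v\in\C^3$ of
$y$ is a linear system $(1-M(\mu))v=v_0(\mu)$, where $M$ is the monodromy of
$\cL_\mu$. By Lemma~\ref{kernel} the matrix of this system has rank $2$. The
entries of $M$ and $v_0$ are holomorphic and $O(e^{C\Lambda})$.

Choose a $2\times2$ minor $D(\mu)\not\equiv0$ of $1-M$. Set the unknown outside
this minor equal to zero, and solve by Cramer's rule. We obtain a holomorphic
family $Y=Dy\in H^s$ with $\cL_\mu Y=D\chi_\mu$ and
$\|Y\|_{H^s}=O(e^{C\Lambda})$. By \eqref{feq},
\[
D\tau\cdot(f,\chi)=(f,\cL_\mu Y)=-(E/m,Y).
\]
Now apply fact (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liou}]
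Let $z\in Z$ with $d=d_z\ge1$. On the rays of Lemma~\ref{rays},
\[
(f,\chi)=(f,\cL_\mu y)=-(E/m,y)=O(|t|^{-b-d}).
\]
By Lemma~\ref{order} and fact (b), $(f,\chi)$ has at most a pole at $z$, and the
order of the pole is bounded independently of $\chi$. So $f$ itself has at most
a pole at $z$.

Suppose that $f=t^{-l}(f_0+O(t))$, where $l\ge1$ if $z$ is finite, and $l\ge0$
if $z=\infty$. Write $Q=t^{-d}(Q_0+O(t))$. In both cases the order of the pole
of $E/m$ is less than $l+d$, so \eqref{feq} gives
\[
2Q_0f_0'+Q_0'f_0=0 .
\]
As $Q_0$ is a non-zero multiple of $h_z^{-2}$, this means that $f_0$ is a
constant multiple of $h_z$. But $(f_0,\varphi)=0$ and $(h_z,\varphi)\neq0$, so
$f_0=0$. Thus $f$ is holomorphic at all finite points of $Z$, and $f(\infty)=0$
if $d_\infty\ge1$.

If $d_\infty=0$, then $\cL_\mu\to\partial^3+(2/m_n)\partial$ as $\mu\to\infty$.
The kernel of the limit consists of constants, and $(1,\varphi)\ne0$. So
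\eqref{aug} is uniformly bounded below near $\infty$. Since $E/m\to0$, again
$f(\infty)=0$.

Therefore $f$ is entire and vanishes at infinity. Hence $f=0$ and $E=0$.
\end{proof}

\section{High-frequency fields and the principal theorem}\label{s5}

Let $\rho^0$ be a smooth sectorial curve. Let $h^0$ correspond to it by
\eqref{coord}, and let $\varphi$ be a gauge for it. Consider the ball
\[
B=\{h\in h^0+\mathcal H:\ \|h-h^0\|_{\mathcal H}\le\delta\}.
\]
Take $\delta>0$ so small that every $h\in B$ defines a sectorial curve for which
$\varphi$ is a gauge. Give $B$ the topology of $H^{s-1}$. Then $B$ is a compact
convex subset of a Banach space.

The functions $g$ and $\tau$ now depend on $h\in B$. This dependence is
continuous, locally uniformly in $\mu\in\Omega$, and for $g$ in the $C^3$-norm.
Both functions commute with complex conjugation of $\mu$. The domains
\[
U_a=\{\mu:\ |\mu|<a,\ \ |\mu-z|>1/a\text{ for all roots $z$ of $m$}\}
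\]
exhaust $\Omega$ as $a\to\infty$.

\begin{proposition}\label{fields}
For every large $j$ one can assign to each $h\in B$ a non-zero generator
$r_j(h)$ so that its field $E_j(h)$ has the following properties.
\begin{enumerate}
\item The mapping $E_j\colon B\to H^{-s}\otimes\mathcal P$ is continuous.
\item There is a holomorphic $f_j(h)\colon U_j\to H^{3-s}$ such that
\[
\cL_\mu f_j(h)=E_j(h)/m,\qquad (f_j(h),\varphi)=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
First work near a given point of $B$. By Theorem~\ref{liou} the zeros of $\tau$
are isolated in $\Omega$. Choose $a>j$ and a real $\lambda\in\Omega$ such that
$\tau$ does not vanish on $\partial U_a\cup\{\lambda\}$. This remains true on a
neighborhood $W$ of the given point.

For $h\in W$ let $P(\mu)$ be the monic polynomial whose roots are the zeros of
$\tau$ in $U_a$, with multiplicities. It is real, and by the argument principle
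it depends continuously on $h$. Put
\[
R(\mu)=\frac{P(\mu)}{(\mu-\lambda)^{\deg P+1}} .
\]
Then $R/\tau$ has no poles in $U_a$, except possibly at $\lambda$. Let $r$ be the
principal part of $Rg/\tau$ at $\mu=\lambda$, and put
\[
f=r-Rg/\tau .
\]
The family $f$ is holomorphic on $U_a$ and at $\lambda$. Since $\cL_\mu g=0$, we
have $\cL_\mu r=\cL_\mu f$. So $m\cL_\mu r$ has no pole at $\lambda$, and $r$ is a
generator. Its field depends continuously on $h\in W$.

Next, $(Rg/\tau,\varphi)=R$, and $R$ equals its own principal part at $\lambda$.
Therefore
\[
(r,\varphi)=R=\mu^{-1}+O(\mu^{-2}),\qquad (f,\varphi)=0 .
\]

Now cover $B$ by finitely many such neighborhoods, and add up the local $r$ and
$f$ with a subordinate partition of unity. Being a generator and the equations
in (2) are linear conditions, so they persist. The sum $r_j(h)$ still satisfies
$(r_j(h),\varphi)=\mu^{-1}+O(\mu^{-2})$, so it is not zero.
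\end{proof}

\begin{proposition}\label{weak}
Let $h^j\in B$ be a sequence with $E_j(h^j)\ne0$. Then the unit vectors
$e_j=E_j(h^j)/\|E_j(h^j)\|_{\mathcal H^*}$ tend weakly to zero.
\end{proposition}

\begin{proof}
Passing to a subsequence, assume that $h^j\to h$ in $B$ and that $e_j\to E$
weakly. We must show that $E=0$. Below, $\cL_\mu$ and $\tau$ refer to the
limit~$h$. Put $\tilde f_j=f_j(h^j)/\|E_j(h^j)\|_{\mathcal H^*}$.

Let $\Delta\subset\Omega$ be a closed disc such that $\tau\ne0$ on
$\partial\Delta$. Then \eqref{aug} is bounded below, uniformly for
$\mu\in\partial\Delta$. By Lemma~\ref{fred} the same is true, uniformly in large
$j$, for the pencils of the curves $h^j$. So the $\tilde f_j$ are uniformly
bounded in $H^{3-s}$ on $\partial\Delta$. For large $j$ we have
$\Delta\subset U_j$, and by the maximum principle they are bounded on $\Delta$.

The interiors of such discs cover $\Omega$. By Montel's theorem a subsequence of
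the $\tilde f_j$ converges weakly at every point to a holomorphic
$f\colon\Omega\to H^{3-s}$. The pencils converge in norm, so $f$ and $E$ satisfy
\eqref{feq}. By Theorem~\ref{liou}, $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $s$ may be taken arbitrarily large and $\delta$ arbitrarily small, it is
enough to find a periodic finite-gap curve in $B$. Suppose that there is none.
Then Proposition~\ref{crit} shows that $E_j(h)\ne0$ for all $j$ and all
$h\in B$.

For non-zero $E\in\mathcal H^*$ let $E^\sharp\in\mathcal H$ be the unit vector
with $\langle E^\sharp,E\rangle=\|E\|_{\mathcal H^*}$. The mapping
\[
h\mapsto h^0+\delta\,E_j(h)^\sharp
\]
sends $B$ continuously into itself. By Schauder's theorem it has a fixed point
$h^j$. Apply Proposition~\ref{cons} at this point:
\[
0=\langle h^j-1,e_j\rangle=\langle h^0-1,e_j\rangle+\delta .
\]
By Proposition~\ref{weak} the right side tends to $\delta>0$ as $j\to\infty$.
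This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closure}]
For a finite-gap curve $\rho(z,x)=c(z)/w(z,x)^2$, which does not change sign.
This property passes to limits, so the conditions are necessary in both parts.

Conversely, let a periodic $\rho$ satisfy them. As $m$ has at most $n$ distinct
roots, there is $E\in\mathcal P$ with $E(z)=\pm1$ and $E(z)\rho(z,\cdot)\ge0$ at
each root. For $\eta>0$ the curve $\rho+\eta E$ is sectorial. So (1) follows from
Theorem~\ref{main}.

For (2), take a compact interval $I$ and a non-resonant $T$ greater than its
length. Let $\phi\colon\R\to\R$ be smooth, $T$-periodic, and equal to the
identity on $I$. Now apply (1) to $\rho(\mu,\phi(x))$.
\end{proof}

\section{An obstruction at non-real roots}\label{s6}

In this section $n=2$ and $m=-(\mu^2+1)$. A curve is then the same thing as a
smooth complex-valued function $\rho(i,x)$.

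\begin{proposition}\label{inj}
If $\rho$ is a finite-gap curve on an interval, then the mapping
$x\mapsto\int^xdx/w(i,x)$ of this interval into $\C$ is injective.
\end{proposition}

\begin{proof}
Take $x_1<x_2$. Let $S(\mu)$ be the value at $x_2$ of the solution of
\eqref{schr} with $\psi(x_1)=0$, $\psi'(x_1)=1$. The function $S$ is holomorphic
on the Riemann sphere outside $\pm i$. At $\mu=\infty$ the equation is
$\psi''=\psi/2$, so $S(\infty)>0$.

Let $\mu\neq i$ be close to $i$, and let $\kappa^2=-c/(2m)$. By \eqref{base}, the
functions $\sqrt w\,\exp(\pm\kappa\int dx/w)$ solve \eqref{schr}. Hence
\[
S=\sqrt{w(\mu,x_1)}\,\sqrt{w(\mu,x_2)}\;\frac{\sinh\kappa\Xi}{\kappa},
\qquad \Xi(\mu)=\int_{x_1}^{x_2}\frac{dx}{w(\mu,x)} .
\]
Suppose that $\Xi(i)=0$. Since $\kappa^2$ has at most a simple pole at $i$, the
function $\kappa^2\Xi^2$ is holomorphic there. So $S$ is a holomorphic multiple
of $\Xi$ near $i$, and $S(i)=0$. By complex conjugation $S$ is holomorphic at
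$-i$ as well. Thus $S$ is constant, which contradicts $S(i)=0<S(\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $0<\theta<\min(\eta/4,\pi/2)$. Draw a triangle whose sides, traversed in
order, have directions $-\theta$, $\pi/2$ and $\pi+\theta$. Prolong the first and
the last side past their common vertex, and round off the two other corners. The
result is an immersed arc with a transversal self-intersection. The argument of
its velocity lies in $[-\theta,\pi+\theta]$.

Extend it to an immersion $\xi\colon\R\to\C$ such that $\xi'$ is $T$-periodic and
$\arg\xi'$ stays in the same interval. Define $\rho$ by $\rho(i,x)=\xi'(x)^2$.
The argument of $\rho(i,x)$ varies by $2\pi+4\theta<2\pi+\eta$.

Let $\tilde\rho$ be a finite-gap curve which is uniformly close to $\rho$ on
$[0,T]$. Then $\tilde\rho(i,x)=c(i)/w(i,x)^2$, so a constant multiple of
$1/w(i,x)$ is uniformly close to $\xi'$. A suitable primitive of this multiple is
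$C^1$-close to $\xi$, and so it also intersects itself. This contradicts
Proposition~\ref{inj}.
\end{proof}

\end{document}
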